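\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}

\title{On flat Chern bands in hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flat bands, Chern numbers, hyperbolic band theory, strong convergence, special groups, Wannier functions}
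\subjclass[2020]{81Q35, 19K56, 46L80, 20F65}

\begin{document}

\begin{abstract}
In a Euclidean crystal with finite-range hopping, an isolated and exactly flat band has vanishing Chern numbers. We prove the same for hyperbolic crystals, where a flat band need not contain any finitely supported state.

First, we treat every group that virtually embeds in a right-angled Artin group. We show that an isolated flat band stays isolated and exactly flat in suitable Bloch sectors of large rank, and we deduce that its Chern numbers of every order vanish. Second, we show that on the hyperbolic plane such a band has zero Hall conductance and an exponentially localized Wannier basis, and that its top Chern number vanishes on all cocompact arithmetic hyperbolic lattices of even dimension.
\end{abstract}

\maketitle

\section{Introduction}

A Landau level is an isolated eigenvalue of infinite multiplicity that carries a nonzero Hall conductance. These two properties underlie the fractional quantum Hall effect, and much effort has gone into reproducing them in lattice models. This is possible with hopping of infinite range \cite{KM}. Chen, Mazaheri, Seidel, and Tang \cite{CMST} proved that it is impossible with finite-range hopping on a planar Euclidean lattice: an isolated, exactly flat band then has Chern number zero. Read \cite{Read} extended the algebraic argument to all Euclidean dimensions and symmetry classes. Sathe and Roy \cite{SR} treated Hamiltonians without translation symmetry, all of whose bands are flat.

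Hyperbolic lattices have become another setting for flat-band physics. They carry many exactly flat bands \cite{KFSH,BM}, and they carry gapped bands with nonzero Hall response \cite{CHMM,SCBM}. Bzdu\v{s}ek and Maciejko \cite{BM} proposed combining the two phenomena, and nearly flat hyperbolic Chern bands have since been studied in \cite{HFCI,TFB}. To our knowledge, it has remained open whether a finite-range model on a hyperbolic lattice can have an isolated Chern band that is exactly flat.

Let us explain why the Euclidean proof does not decide this. In a Euclidean crystal the Hamiltonian is a matrix of Laurent polynomials. An isolated flat band is spanned by finitely supported states, and the syzygies among these states show that its Bloch bundle is stably trivial. On the hyperbolic plane there are isolated flat bands with no finitely supported states at all. One can try to pass to abelian Bloch waves, but in this passage the gap may close. Both phenomena occur in the example of Remark~\ref{rem:example}.

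The goal of this paper is to show that the Euclidean conclusion nevertheless holds. We replace abelian Bloch waves by the representations $\sigma\otimes\chi$, where $\sigma$ is a fixed unitary representation of large rank and $\chi$ runs over a torus of characters. This turns the hyperbolic crystal into a Euclidean one with a large unit cell. Recovering the infinite lattice from Bloch sectors of large rank is a technique of Nagy and Rayan \cite{NR}, who proved an asymptotic Plancherel theorem for surface groups. Convergence of traces is not enough for us, because an approximately flat band can have any Chern number. We need the gap and the exact degeneracy to survive at every quasi-momentum.

Three results provide this. Strong convergence \cite{MT} preserves the gap. The $L^2$-index theorem counts the states in the resulting narrow band exactly. A theorem of Jaikin-Zapirain \cite{J} shows that the kernel is at least as large as this count, so the narrow band has width zero. The new step is the combination of these three facts in Theorem~\ref{thm:transfer}.

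Our results settle the question on the hyperbolic plane, and they settle it for the top Chern number on all cocompact arithmetic hyperbolic lattices of even dimension. In higher dimensions there are also invariants of intermediate degree, and we treat only some of them; see Remark~\ref{rem:scope}.

\subsection*{Organization of the paper:} In Section~\ref{sec:groups}, we define flat bands and their Chern numbers, and we state the results that we quote. In Section~\ref{sec:abstract}, we construct the Bloch sectors and prove the general vanishing result, Theorem~\ref{thm:main}. In Section~\ref{sec:hyperbolic}, we apply it to hyperbolic lattices.

\section{Symmetry groups and Chern numbers}
\label{sec:groups}

Let $\Gamma$ be a finitely generated group and let $\lambda$ be its left regular representation. We regard $\C\Gamma$ as a subalgebra of the reduced $C^*$-algebra $C^*_r(\Gamma)$. On matrices over $C^*_r(\Gamma)$, and over the group von Neumann algebra, we use the trace
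\[
\tau\Big(\sum_\gamma a_\gamma\gamma\Big)=\tr(a_e).
\]
Here and below, $\tr$ is the unnormalized matrix trace. The \emph{von Neumann rank} $\rk(a)$ of a matrix $a$ is the trace of the projection onto the closure of its range.

\begin{definition}
A \emph{finite-range periodic Hamiltonian} is a self-adjoint element $H=\sum_\gamma h_\gamma\gamma$ of $M_N(\C\Gamma)$, acting on $\ell^2(\Gamma)\otimes\C^N$. An \emph{isolated flat band} of $H$ is the spectral projection $P\in M_N(C^*_r(\Gamma))$ of an isolated point of $\spec(H)$. Its \emph{multiplicity} is $m=\tau(P)$.
\end{definition}

We always shift the energy so that the isolated point is $0$, and we fix $\Delta>0$ with $\spec(H)\cap(-\Delta,\Delta)=\{0\}$. Then $\rk(H)=N-m$.

Let $\Gamma'$ be a subgroup of finite index $s$. Choosing coset representatives, that is, enlarging the unit cell, gives a unital injective $*$-homomorphism
\begin{equation}\label{eq:iota}
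\iota:C^*_r(\Gamma)\to M_s(C^*_r(\Gamma')).
\end{equation}
It maps $\C\Gamma$ into $M_s(\C\Gamma')$ and multiplies both $\tau$ and $\rk$ by $s$. In particular, $\iota(P)$ is an isolated flat band of $\iota(H)$.

Next, let $\varphi=(\varphi_1,\ldots,\varphi_{2p}):\Gamma\to\Z^{2p}$ be a homomorphism, with $p\geqslant1$. The torus $\T=(\R/2\pi\Z)^{2p}$ acts on $C^*_r(\Gamma)$ by the automorphisms
\[
\alpha_k(\gamma)=e^{\mathrm{i}k\cdot\varphi(\gamma)}\gamma .
\]
They preserve $\tau$ and $\rk$. Let $\partial_j$ be the derivative of $\alpha_k$ with respect to $k_j$ at $k=0$. We have
\begin{equation}\label{eq:contour}
\begin{aligned}
P&=\frac1{2\pi\mathrm{i}}\oint_{|z|=\Delta/2}(z-H)^{-1}\,dz,\\
\partial_jP&=\frac1{2\pi\mathrm{i}}\oint_{|z|=\Delta/2}(z-H)^{-1}(\partial_jH)(z-H)^{-1}\,dz .
\end{aligned}
\end{equation}
The \emph{Chern number} of $P$ in the directions $\varphi$ is
\begin{equation}\label{eq:chern}
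\Ch_\varphi(P)=\frac{(2\pi\mathrm{i})^p}{p!}\sum_{\pi\in S_{2p}}\sgn(\pi)\,
\tau\big(P\,\partial_{\pi(1)}P\cdots\partial_{\pi(2p)}P\big).
\end{equation}
This is the usual real-space formula; see \cite{PSB}. For a smooth family of matrix projections $Q(k)$ on $\T$, let $\Ch(Q)$ denote the same expression, with $\partial_j=\partial/\partial k_j$ and with $\tau$ replaced by the average of $\tr$ over $\T$. By Chern--Weil theory, $\Ch(Q)$ is the integral over $\T$ of the Chern character of the range of $Q$.

\smallskip

We call $\Gamma$ \emph{virtually special} if a subgroup of finite index embeds in a finitely generated right-angled Artin group. Examples are:
\begin{itemize}
\item cocompact Fuchsian groups \cite{CW};
\item fundamental groups of closed hyperbolic $3$-manifolds \cite{Agol};
\item finitely generated Coxeter groups \cite{HW1}, and hence the symmetry groups of the regular hyperbolic honeycombs;
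\item cocompact arithmetic hyperbolic lattices of simplest type \cite{BHW,HW2}.
\end{itemize}
Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}, so they are torsion-free and residually finite. They act properly on CAT(0) cube complexes, so they have the Haagerup property \cite{NiR}.

We use the following three results.

\begin{theorem}[Magee--Thomas \cite{MT}]\label{thm:MT}
Every finitely generated right-angled Artin group $A$ has finite-dimensional unitary representations $\rho_j$ such that $\|\rho_j(a)\|\to\|\lambda(a)\|$ for all $a\in\C A$.
\end{theorem}

\begin{theorem}[Jaikin-Zapirain \cite{J}, Jaikin-Zapirain--L\'opez-\'Alvarez \cite{JL}]\label{thm:J}
Let $G$ be residually torsion-free nilpotent and let $\varepsilon:\C G\to\C$ be the augmentation. Then $\rank\varepsilon(a)\leqslant\rk(a)$ for every matrix $a$ over $\C G$.
\end{theorem}

Indeed, $G$ is locally indicable, so by \cite{JL} the function $\rk$ is the rank over the Hughes-free division ring of $\C G$. By \cite{J}, this division ring is universal whenever $G$ is residually (amenable and locally indicable). Universality says that a matrix cannot have larger rank under any other homomorphism to a division ring.

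\begin{theorem}[Higson--Kasparov \cite{HK}, Atiyah \cite{At}]\label{thm:HK}
Let $G$ be a countable torsion-free group with the Haagerup property, and let $C^*(G)$ be its full $C^*$-algebra. Then the maps
\[
K_0(BG)\xrightarrow{\ \mu\ }K_0(C^*(G))\xrightarrow{\ \lambda_*\ }K_0(C^*_r(G))
\]
are isomorphisms, where $\mu$ is the assembly map. If $\sigma$ is a unitary representation of dimension $n$ and $x\in K_0(C^*(G))$, then
\begin{equation}\label{eq:index}
\sigma_*(x)=n\,\tau_*(\lambda_*x)\quad\text{in } K_0(M_n(\C))=\Z .
\end{equation}
\end{theorem}

To see \eqref{eq:index}, write $x=\mu(y)$. Then $\sigma_*(x)$ is the index of $y$ twisted by the flat bundle of $\sigma$. A flat bundle has trivial rational Chern classes, so this is $n$ times the index of $y$. By the $L^2$-index theorem, the index of $y$ equals $\tau_*(\lambda_*x)$.

\section{The abstract vanishing theorem}
\label{sec:abstract}

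Let $(\sigma_i)$ be a sequence of unitary representations of a countable group $G$, of finite dimensions $n_i$. Consider the condition
\begin{equation}\label{eq:tempered}
\limsup_{i\to\infty}\|\sigma_i(a)\|\leqslant\|\lambda(a)\|\qquad\text{for all }a\in\C G.
\end{equation}
If it holds, then $a\mapsto(\sigma_i(a))_i$ extends to a unital $*$-homomorphism
\[
\Theta:C^*_r(G)\to\cQ,\qquad \cQ=\prod_iM_{n_i}(\C)\Big/\bigoplus_iM_{n_i}(\C),
\]
where we divide by the sequences that tend to zero in norm. We apply $\Theta$ to matrices entrywise. In particular, \eqref{eq:tempered} then holds for matrices over $\C G$ as well. We say that a bounded sequence $(b_i)$ \emph{represents} a matrix $b$ over $C^*_r(G)$ if its class is $\Theta(b)$. Finitely many terms play no role in this definition.

\begin{definition}\label{def:admissible}
The sequence $(\sigma_i)$ is \emph{admissible} if it satisfies \eqref{eq:tempered} and the following conditions.
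\begin{enumerate}
\item[(a)] For every $\gamma\neq e$, we have $\tr\sigma_i(\gamma)/n_i\to0$.
\item[(b)] If a sequence of projections $(Q_i)$ represents a projection $Q$ over $C^*_r(G)$, then $\rank Q_i=n_i\tau(Q)$ for all large $i$.
\item[(c)] For every $i$ and every matrix $a$ over $\C G$, we have $\rank\sigma_i(a)\leqslant n_i\rk(a)$.
\end{enumerate}
\end{definition}

Since $\C G$ is dense in $C^*_r(G)$, condition (a) implies that
\begin{equation}\label{eq:plancherel}
\frac{\tr(b_i)}{n_i}\longrightarrow\tau(b)\qquad\text{whenever $(b_i)$ represents $b$.}
\end{equation}
Conditions (b) and (c), in contrast, have no error terms.

\begin{lemma}\label{lem:admissible}
Every virtually special group $\Gamma$ has an admissible sequence of representations.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be a subgroup of finite index $s$ that is contained in a right-angled Artin group $A$.

We first construct representations of $A$. Let $\rho_j$ be given by Theorem~\ref{thm:MT}. Let $\pi_i$ be the regular representation of $A/A_i$, where $(A_i)$ is a decreasing sequence of normal subgroups of finite index with trivial intersection. For fixed $i$ and $a\in\C A$, the matrix form of \eqref{eq:tempered} for $(\rho_j)$ gives
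\[
\limsup_{j\to\infty}\|(\rho_j\otimes\pi_i)(a)\|\leqslant\|(\lambda\otimes\pi_i)(a)\|=\|\lambda(a)\|.
\]
The equality holds because $\lambda\otimes\pi_i$ is a multiple of $\lambda$. Enumerate the elements of $\C A$ whose coefficients are Gaussian rationals. Choose $j(i)$ so that $\sigma'_i=\rho_{j(i)}\otimes\pi_i$ satisfies
\[
\|\sigma'_i(a)\|\leqslant\|\lambda(a)\|+1/i
\]
for the first $i$ of these elements. Both norms are bounded by the $\ell^1$-norm, so \eqref{eq:tempered} follows for all $a$. Condition (a) holds since $\tr\pi_i(\gamma)=0$ for $\gamma\notin A_i$. Write $n_i'=\dim\sigma_i'$.

Next we prove (b) for $(\sigma'_i)$. By Theorem~\ref{thm:HK}, there are projections $q,q'$ over $C^*(A)$ with $[Q]=\lambda_*([q]-[q'])$. The sequences $(\sigma'_i(q))$ and $(\sigma'_i(q'))$ represent $\lambda(q)$ and $\lambda(q')$. Hence, for some $r$, the sequences of projections
\[
e_i=Q_i\oplus\sigma'_i(q')\oplus1_{rn'_i},\qquad f_i=\sigma'_i(q)\oplus1_{rn'_i}
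\]
define Murray--von Neumann equivalent projections over $\cQ$. Lifting a partial isometry, we obtain matrices $v_i$ with
\[
\|v_i^*v_i-e_i\|\to0,\qquad\|v_iv_i^*-f_i\|\to0 .
\]
The matrices $v_i^*v_i$ and $v_iv_i^*$ have the same nonzero eigenvalues, so $\rank e_i=\rank f_i$ for large $i$. For such $i$, equation \eqref{eq:index} gives
\[
\rank Q_i=\rank\sigma'_i(q)-\rank\sigma'_i(q')=n'_i\,\tau(Q).
\]

Now restrict $\sigma'_i$ to $\Gamma'$. The inclusion $C^*_r(\Gamma')\subset C^*_r(A)$ preserves the trace, so \eqref{eq:tempered}, (a), and (b) remain true. To prove (c), let $a=\sum a_\gamma\gamma$ be a matrix over $\C\Gamma'$ and put
\[
\widetilde a=\sum_\gamma\big(a_\gamma\otimes\sigma'_i(\gamma)\big)\gamma .
\]
The map $a\mapsto\widetilde a$ preserves products and adjoints, and it multiplies $\tau$ by $n'_i$. Thus the spectral measure of $\widetilde a^{\,*}\widetilde a$ with respect to $\tau$ is $n_i'$ times that of $a^*a$, and $\rk(\widetilde a)=n'_i\rk(a)$. Since $\varepsilon(\widetilde a)=\sigma'_i(a)$, Theorem~\ref{thm:J} gives
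\[
\rank\sigma'_i(a)\leqslant\rk(\widetilde a)=n'_i\rk(a).
\]

Finally, let $\sigma_i=(\mathrm{id}\otimes\sigma'_i)\circ\iota$ be the induced representation of $\Gamma$, with $\iota$ as in \eqref{eq:iota}. Its dimension is $n_i=sn'_i$. Since $\iota$ is isometric and multiplies $\tau$ and $\rk$ by $s$, all four conditions pass to $(\sigma_i)$.
\end{proof}

Given an admissible sequence and a homomorphism $\varphi:\Gamma\to\Z^{2p}$, define the \emph{Bloch Hamiltonians}
\begin{equation}\label{eq:bloch}
H_i(k)=\sigma_i(\alpha_kH)=\sum_\gamma e^{\mathrm{i}k\cdot\varphi(\gamma)}\,h_\gamma\otimes\sigma_i(\gamma),\qquad k\in\T .
\end{equation}
These are Hermitian matrices of size $Nn_i$ whose entries are trigonometric polynomials. In other words, $H_i$ is a finite-range Hamiltonian on the Euclidean lattice $\Z^{2p}$.

\begin{theorem}\label{thm:transfer}
Let $(\sigma_i)$ be admissible, and let $P$ be an isolated flat band of $H$ at energy $0$, with multiplicity $m$. For all large $i$ and all $k\in\T$, we have
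\[
\dim\ker H_i(k)=n_im,
\]
and $H_i(k)$ has no nonzero eigenvalue in $[-2\Delta/3,2\Delta/3]$.

Furthermore, if $P_i(k)$ is the orthogonal projection onto $\ker H_i(k)$, then $P_i$ is smooth and
\begin{equation}\label{eq:limit}
\lim_{i\to\infty}\frac{\Ch(P_i)}{n_i}=\Ch_\varphi(P).
\end{equation}
\end{theorem}

\begin{proof}
Let $J=\{x\in\R:\Delta/3\leqslant|x|\leqslant2\Delta/3\}$. We claim that, for large $i$, no $H_i(k)$ has an eigenvalue in $J$. Suppose otherwise. Along a subsequence, there are then points $k_i\to k$ such that $H_i(k_i)$ has an eigenvalue in $J$. By \eqref{eq:bloch}, the functions $H_i$ are Lipschitz uniformly in $i$. So the distance from $\spec H_i(k)$ to $J$ tends to zero along this subsequence. Choose a continuous function $f$ that vanishes on $\spec(H)$ and equals $1$ near $J$. The sequence $(f(H_i(k)))_i$ represents $f(\alpha_kH)=\alpha_k(f(H))=0$, so it tends to zero in norm. This is a contradiction, and the claim follows.

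For large $i$, let $P_i(k)$ denote for the moment the spectral projection of $H_i(k)$ for the interval $(-\Delta/3,\Delta/3)$. It is given by the first contour integral in \eqref{eq:contour}, with $H_i(k)$ in place of $H$. Thus it is smooth in $k$, and its rank is constant on the connected space $\T$. The sequence $(P_i(0))$ represents $P$. By condition (b),
\begin{equation}\label{eq:upper}
\rank P_i(k)=n_im\qquad\text{for all large $i$ and all $k$.}
\end{equation}
On the other hand, condition (c) applied to $\alpha_kH$ gives
\[
\rank H_i(k)\leqslant n_i\rk(\alpha_kH)=n_i(N-m).
\]
Hence $\dim\ker H_i(k)\geqslant n_im$. The kernel is contained in the range of $P_i(k)$, so by \eqref{eq:upper} the two spaces are equal. This proves the first statement.

On the circle $|z|=\Delta/2$, the resolvents $(z-H_i(k))^{-1}$ have norm at most $6/\Delta$. They are therefore Lipschitz in $z$, uniformly in $i$ and $k$. For fixed $k$, they represent $(z-\alpha_kH)^{-1}$. Using \eqref{eq:contour} and approximating the integrals by Riemann sums, we see that $(P_i(k))_i$ represents $\alpha_kP$ and that $(\partial_{k_j}P_i(k))_i$ represents $\alpha_k(\partial_jP)$. These sequences are bounded uniformly in $k$. Since $\alpha_k$ preserves $\tau$, equation \eqref{eq:plancherel} yields
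\[
\frac1{n_i}\tr\big(P_i\,\partial_{\pi(1)}P_i\cdots\partial_{\pi(2p)}P_i\big)(k)
\longrightarrow\tau\big(P\,\partial_{\pi(1)}P\cdots\partial_{\pi(2p)}P\big)
\]
for every $k$ and every permutation $\pi$. Dominated convergence proves \eqref{eq:limit}.
\end{proof}

The next lemma is the Euclidean theorem of \cite{CMST,Read}. We include its short proof, since we need it in all dimensions and for degenerate bands.

\begin{lemma}\label{lem:euclid}
Let $B(k)$ be a Hermitian matrix of trigonometric polynomials on $(\R/2\pi\Z)^d$ whose kernel has constant dimension. Then the vector bundle $\ker B$ is stably trivial.
\end{lemma}

\begin{proof}
Regard $B$ as a matrix over $R=\C[z_1^{\pm1},\ldots,z_d^{\pm1}]$, where $z_j=e^{\mathrm{i}k_j}$, and let $M$ be its cokernel. The fiber of $M$ at a point of the unit torus is the cokernel of $B(k)$, which we identify with $\ker B(k)$. The unit torus is Zariski dense, so the constant dimension of these fibers is the generic rank of $M$. Since $R$ is a domain, $M$ is locally free at each point of the unit torus.

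The ring $R$ is regular and $K_0(R)=\Z$. Hence $M$ has a finite resolution by finitely generated free modules. By local freeness, this resolution stays exact when it is evaluated at any point of the unit torus. It therefore gives a finite resolution of $\ker B$ by trivial vector bundles. Exact sequences of continuous vector bundles over the torus split, and the claim follows.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be virtually special, and let $P$ be an isolated flat band of a finite-range periodic Hamiltonian. Then
\[
\Ch_\varphi(P)=0
\]
for every $p\geqslant1$ and every homomorphism $\varphi:\Gamma\to\Z^{2p}$.

The same holds after enlarging the unit cell: $\Ch_\varphi(\iota(P))=0$ for every subgroup $\Gamma'$ of finite index and every homomorphism $\varphi:\Gamma'\to\Z^{2p}$.
\end{theorem}

\begin{proof}
Choose an admissible sequence by Lemma~\ref{lem:admissible}. By Theorem~\ref{thm:transfer}, for large $i$ the matrix $H_i(k)$ has a kernel of constant dimension. By Lemma~\ref{lem:euclid}, this kernel is a stably trivial bundle, so $\Ch(P_i)=0$. Now \eqref{eq:limit} gives $\Ch_\varphi(P)=0$.

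For the second statement, apply the first one to the virtually special group $\Gamma'$ and the Hamiltonian $\iota(H)$.
\end{proof}

\begin{remark}
The finite range is essential. If $P$ is the projection onto any gapped band, then $1-P$ has $P$ as an isolated flat band. In the proof, the finite range is used both in condition (c) and in Lemma~\ref{lem:euclid}.
\end{remark}

\section{Flat bands on hyperbolic lattices}
\label{sec:hyperbolic}

\subsection{The top Chern number}

Let $M=\mathbb{H}^n/\Gamma$ be a closed oriented hyperbolic manifold. A Hamiltonian that is periodic under any cocompact lattice can be brought to this setting by enlarging the unit cell. The group $\Gamma$ has the Haagerup property. By Theorem~\ref{thm:HK}, the class of $P$ therefore comes from a unique element $y\in K_0(M)$. We write
\[
\ch_j(P)\in H_j(M;\Q)
\]
for the component of degree $j$ of the homological Chern character of $y$.

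When $n$ is even, the coefficient of the fundamental class in $\ch_n(P)$ is the \emph{top Chern number} of $P$. For $n=2$ it is the Hall conductance, up to a nonzero normalizing factor; see \cite{CHMM}, and see \cite{SCBM} for the relation to linear response. For $n=4$ it is the hyperbolic counterpart of the second Chern number.

We need three standard properties of these classes.
\begin{enumerate}
\item[(i)] By the $L^2$-index theorem \cite{At}, $\ch_0(P)=\tau(P)$.
\item[(ii)] The cyclic cocycle in \eqref{eq:chern} is a nonzero multiple of the one associated with the group cocycle $\varphi_1\smile\cdots\smile\varphi_{2p}$. Thus the higher index theorem of Connes and Moscovici \cite{CM} gives
\[
\Ch_\varphi(P)=c_p\,\big\langle\varphi_1\smile\cdots\smile\varphi_{2p},\,\ch_{2p}(P)\big\rangle,
\]
where $c_p\neq0$ depends only on $p$.
\item[(iii)] The assembly map is compatible with restriction to subgroups of finite index. Thus $\ch_j(\iota(P))$ is the transfer of $\ch_j(P)$ to the corresponding cover of $M$. In particular, the top Chern number does not change.
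\end{enumerate}

The following lemma shows that homomorphisms to $\Z$ detect the top Chern number. Its proof uses a theorem of Bergeron, Haglund, and Wise \cite{BHW}: every geometrically finite subgroup of an arithmetic hyperbolic lattice of simplest type is a retract of a subgroup of finite index. The use of such retractions to produce cohomology classes also comes from \cite{BHW}.

\begin{lemma}\label{lem:torus}
Suppose that $n=2$, or that $n\geqslant3$ and $\Gamma$ is arithmetic of simplest type. Then there are a finite cover $M'$ of $M$ and classes $\varphi_1,\ldots,\varphi_n\in H^1(M';\Z)$ with
\[
\big\langle\varphi_1\smile\cdots\smile\varphi_n,\,[M']\big\rangle\neq0 .
\]
\end{lemma}

\begin{proof}
For $n=2$ this is the nondegeneracy of the intersection form. Let $n\geqslant3$. A rational hyperplane for the quadratic form that defines $\Gamma$ gives a closed, immersed, totally geodesic hypersurface $Y$, which is again arithmetic of simplest type. We replace $Y$ by a finite cover. By induction, we may then assume that $Y$ is oriented and has classes $\psi_1,\ldots,\psi_{n-1}\in H^1(Y;\Z)$ with nonzero product.

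The group $\pi_1(Y)$ is geometrically finite. So there are a finite cover $M'$, a lift $j:Y\to M'$, and a retraction $r:\pi_1(M')\to\pi_1(Y)$. Put $\varphi_l=\psi_l\circ r$ for $l<n$, and let $\varphi_n$ be the Poincar\'e dual of $j_*[Y]$. Then $j^*\varphi_l=\psi_l$ for $l<n$, and
\[
\big\langle\varphi_1\smile\cdots\smile\varphi_n,[M']\big\rangle
=\pm\big\langle\psi_1\smile\cdots\smile\psi_{n-1},[Y]\big\rangle\neq0 .\qedhere
\]
\end{proof}

Our second main result follows.

\begin{theorem}\label{thm:hyperbolic}
Let $M=\mathbb{H}^n/\Gamma$ be a closed oriented hyperbolic manifold of even dimension. If $n>2$, suppose that $\Gamma$ is arithmetic. Then every isolated flat band of a finite-range $\Gamma$-periodic Hamiltonian has top Chern number zero.

In particular, an isolated flat band of a finite-range periodic Hamiltonian on the hyperbolic plane has zero Hall conductance.
\end{theorem}

\begin{proof}
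For even $n>2$, every arithmetic hyperbolic lattice is of simplest type. So in all cases $\Gamma$ is virtually special and Lemma~\ref{lem:torus} applies. Let $M'$ and $\varphi=(\varphi_1,\ldots,\varphi_n)$ be given by that lemma, and write $\ch_n(P)=t[M]$. By (ii), (iii), and Theorem~\ref{thm:main},
\[
0=\Ch_\varphi(\iota(P))=c_{n/2}\;t\;\big\langle\varphi_1\smile\cdots\smile\varphi_n,[M']\big\rangle .
\]
Hence $t=0$.
\end{proof}

\begin{remark}\label{rem:scope}
By (ii), Theorem~\ref{thm:main} says more generally that, for virtually special $\Gamma$ and $p\geqslant1$, the class $\ch_{2p}(P)$ pairs to zero with all products of degree-one classes on all finite covers. This applies, for example, to every closed hyperbolic $3$-manifold. For $0<2p<n$, we do not prove that the whole class $\ch_{2p}(P)$ vanishes.
\end{remark}

\subsection{Wannier functions on the hyperbolic plane}

In dimension two, the Hall conductance is the only obstruction to localization. Let $|x|$ denote the word length of $x\in\Gamma$. The operators in $M_N(C^*_r(\Gamma))$ commute with right translations, and these are the lattice translations of the model.

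\begin{corollary}\label{cor:wannier}
Let $\Gamma$ be the fundamental group of a closed oriented surface $\Sigma$ of genus at least two. Let $P$ be an isolated flat band of a finite-range periodic Hamiltonian. Then $m=\tau(P)$ is an integer, and there are functions $w_1,\ldots,w_m:\Gamma\to\C^N$ whose translates form an orthonormal basis of the range of $P$. They can be chosen so that, for some $\kappa>0$,
\[
\sum_{x\in\Gamma}e^{2\kappa|x|}\,|w_l(x)|^2<\infty,\qquad l=1,\ldots,m .
\]
\end{corollary}

\begin{proof}
The Chern character is injective on $K_0(\Sigma)\cong\Z^2$. By (i) and Theorem~\ref{thm:hyperbolic}, $m$ is an integer and $[P]=m[1]$. The algebra $C^*_r(\Gamma)$ has stable rank one \cite{DH}, and hence it has cancellation of projections. So there is an $N\times m$ matrix $v$ over $C^*_r(\Gamma)$ with $v^*v=1_m$ and $vv^*=P$.

Choose a matrix $a$ over $\C\Gamma$ with $\|a-v\|<1/10$, and put $b=Pa$. Then $\|b-v\|<1/10$, so
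\[
\|b^*b-1_m\|<1/4,\qquad\|bb^*-P\|<1/4 .
\]
It follows that $w=b(b^*b)^{-1/2}$ is an isometry onto the range of $P$. It commutes with translations. Let $e_1,\ldots,e_m$ be the standard basis of $\C^m$. The translates of the functions $w_l=w(\delta_e\otimes e_l)$ then form an orthonormal basis of the range of $P$.

The decay follows from the Combes--Thomas argument. Let $L$ be multiplication by $|x|$. Call a bounded operator $T$ \emph{local} if $t\mapsto e^{\mathrm{i}tL}Te^{-\mathrm{i}tL}$ extends to a norm-holomorphic function near $t=0$. Matrices over $\C\Gamma$ are local, because $\big||\gamma x|-|x|\big|\leqslant|\gamma|$. Locality is preserved by products and by holomorphic functional calculus. Therefore $P$, $b^*b=a^*Pa$, and $w$ are local. Since $L\delta_e=0$, the function $t\mapsto e^{\mathrm{i}tL}w_l$ extends holomorphically near $0$. This means that $w_l$ lies in the domain of $e^{\kappa L}$ for some $\kappa>0$.
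\end{proof}

\begin{remark}\label{rem:example}
The functions $w_l$ cannot in general be finitely supported. Triangulate $\Sigma$, which has genus $g$, and lift the triangulation to $\mathbb{H}^2$. Let $d_0$ and $d_1$ be the coboundary operators, and consider
\[
H=d_0d_0^*+d_1^*d_1
\]
on square-summable $1$-cochains. The operators $d_0^*d_0$ and $d_1d_1^*$ are the Laplacians of the $1$-skeleton and of the dual graph. Both are invertible, because $\Gamma$ is not amenable. Thus $\ker H$ is an isolated flat band, and its multiplicity is $-\chi(\Sigma)=2g-2$.

Let $u\in\ker H$ be finitely supported. Then $u$ is a finite cycle in the plane, so $u=d_1^*c$ for a finite $2$-chain $c$. Since $d_1u=0$, we get $\|u\|^2=\langle d_1u,c\rangle=0$. So this band contains no nonzero finitely supported state.

For a unitary character $\chi$, the kernel of $\chi(H)$ is $H^1(\Sigma;\chi)$. It has dimension $2g-2$ for $\chi\neq1$ and dimension $2g$ for $\chi=1$. So the band is not isolated among the abelian Bloch bands, and the representations in Theorem~\ref{thm:transfer} cannot be replaced by characters.
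\end{remark}

\subsection{Periodic magnetic fields}

Suppose that a finite-range Hamiltonian on the hyperbolic plane commutes with the magnetic translations of a surface group $\Gamma$. Suppose also that the flux through a unit cell is a rational number of flux quanta, with denominator $q$. Then the multiplier of the magnetic translations has order dividing $q$ in $H^2(\Gamma;\mathrm{U}(1))$. It restricts to the trivial class on every subgroup $\Gamma'$ whose index is divisible by $q$. After a gauge transformation, the Hamiltonian is therefore a matrix over $\C\Gamma'$. Theorem~\ref{thm:hyperbolic} and Corollary~\ref{cor:wannier} then apply with the enlarged unit cell. Thus a rational magnetic flux does not produce an isolated, exactly flat Chern band either.

\end{document}
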